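\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A short proof of the exact bounds for defective DP-colorings of sparse multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing, Kostochka, Ma, Sittitrai and Xu bounded from below the number of edges in an $n$-vertex multigraph that is critical for $(i,j)$-defective DP-coloring. Their bounds fall into five cases, each attained for infinitely many $n$. We give a short, self-contained proof of the whole theorem. In the three main cases we divide the weight of every edge between its ends in an extremal way and then color greedily. The proof needs no induction over weighted graphs, no reducible configurations and no discharging.
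\end{abstract}

\maketitle

\section{Introduction}

\subsection{Defective Coloring}

A defective coloring allows each vertex a bounded number of neighbors of its own color; see the survey~\cite{Wood}. With two colors and bounds $i$ and $j$, a basic question is how few edges suffice to prevent such a coloring. Sharp answers are known for $j\geq 2i+2$~\cite{BK} and for $i=j=1$~\cite{BKY}, among other cases. For recent work on colorings under a bound on the maximum average degree, see~\cite{GKKLP}.

\subsection{Defective List Coloring}

Havet and Sereni~\cite{HS} showed that a graph of maximum average degree below $\frac{4d+4}{d+2}$ can be colored with defect $d$ from any lists of size two. Hendrey and Wood~\cite{HW} found a short proof, which combines a vertex ordering with a recoloring argument of Lov\'asz~\cite{Lo}.

\subsection{Defective DP-Coloring}

DP-coloring is due to Dvo\v r\'ak and Postle~\cite{DP}, and its multigraph version to Bernshteyn, Kostochka and Pron~\cite{BKP}. We work in the setting of~\cite{JKMSX}. Graphs may have parallel edges but, unless stated otherwise, no loops.

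\begin{defn}
A \emph{cover} of a graph $G$ gives each vertex $v$ a \emph{poor} color $p(v)$ and a \emph{rich} color $r(v)$, and gives each edge $uv$ a perfect matching between $\{p(u),r(u)\}$ and $\{p(v),r(v)\}$. The edge is \emph{even} if $p(u)$ is matched to $p(v)$, and \emph{odd} otherwise.
\end{defn}

\begin{defn}
A \emph{map} chooses one color for each vertex, making the vertex poor or rich. An edge is a \emph{conflict} if its matching joins the two chosen colors. For $0\leq i\leq j$, a map is an \emph{$(i,j)$-coloring} if each poor vertex lies on at most $i$ conflicts and each rich vertex on at most $j$.
\end{defn}

Thus an even edge is a conflict when its ends are both poor or both rich, and an odd edge is a conflict when they differ. Switching the color of one end always changes whether an edge is a conflict.

\begin{defn}
A graph is \emph{$(i,j)$-colorable} if each of its covers has an $(i,j)$-coloring. It is \emph{$(i,j)$-critical} if it is minimal, under taking subgraphs, among graphs that are not $(i,j)$-colorable. The least size of an $(i,j)$-critical graph of order $n$ is denoted by $f_{DP}(i,j,n)$.
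\end{defn}

We count parallel conflicts separately. One could instead count parallel edges with the same matching only once. Our proofs are unaffected: an uncolorable cover of a critical graph then has no such pair of edges, and our examples have none.

\section{Results}

We reprove the following theorem of Jing, Kostochka, Ma, Sittitrai and Xu.

\begin{theorem}[\cite{JKMSX}]\label{main}
Let $i,j,a,b,c$ be as in one of the five rows below. Then $f_{DP}(i,j,n)\geq (an+c)/b$.
\[
\begin{array}{c|l|c|c|c}
\text{Part}&\text{range}&a&b&c\\ \hline
1& i=0,\ j\geq 1&1&1&j\\
2& i\geq 1,\ j\geq 2i+1&2i+1&i+1&j-2i\\
3& i\geq 1,\ i+2\leq j\leq 2i&2j&j+1&2\\
4& i\geq 1,\ j=i+1&2i^2+4i+1&i^2+3i+1&1\\
5& i\geq 1,\ j=i&2i+2&i+2&0
\end{array}
\]
For each such pair $(i,j)$, equality holds for infinitely many $n$. In Part~1 it holds for all $n\geq j+3$, and in particular for all $n\geq 2j+2$.
\end{theorem}

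The \emph{potential} of a graph $H$ is $\rho(H)=a|V(H)|-b|E(H)|$. The lower bounds say that $\rho(G)\leq -c$ for every $(i,j)$-critical graph $G$.

In~\cite{JKMSX}, Parts 1--4 are approached through minimal counterexamples to stronger statements about graphs with vertex weights. The proof contracts sets of low potential, uses discharging for Parts~1 and~4, and needs a second weighted model for Part~4. The later papers on simple graphs~\cite{JKMX,KX} also use the potential method. We do not need or reprove those stronger statements. Part~1 follows from a single recoloring step. For Parts 2--4, each edge distributes $b$ units between its ends, and one extremal choice of this distribution tells us how to color.

Several ingredients come from earlier work. The argument for Part~5 is that of Hendrey and Wood~\cite{HW}, as adapted in~\cite{JKMSX}; we include it for completeness. Lemma~\ref{share} is a variant of the path-reversal proof of Hakimi's orientation theorem~\cite{Ha}. Nadara and Smulewicz~\cite{NS} used an acyclic flow to guide a greedy partition of a sparse graph. Kostochka and Xu~\cite{KX} used Euler tours to distribute the conflicts caused by vertices of degree two, as we do in Section~\ref{sec:mid}. The extremal graphs are taken from~\cite{JKMSX}, but we check their criticality by a common count.

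Sections~\ref{sec:ii} and~\ref{sec:0j} treat Parts~5 and~1. Section~\ref{sec:share} introduces the distributions, and Sections~\ref{sec:large}--\ref{sec:plus} apply them to Parts 2--4. Section~\ref{sec:con} proves sharpness.

\medskip
In Sections~\ref{sec:ii}--\ref{sec:plus}, $G=(V,E)$ is an $(i,j)$-critical graph of order $n$, with a fixed cover that has no $(i,j)$-coloring. We use criticality only through the fact that $G[S]$ has an $(i,j)$-coloring for every $S\subsetneq V$. In particular, $G$ is connected.

\section{The lower bound for $(i,i)$-colorings}\label{sec:ii}

\begin{prop}
If $j=i\geq 1$, then $(i+2)|E|\geq(2i+2)n$.
\end{prop}

\begin{proof}
Write $d_X(v)$ for the number of edges from $v$ to $X$. Start with $A=\emptyset$ and $B=V$. While some $v\in B$ satisfies
\[
(i+1)d_A(v)+d_B(v)\geq 2i+2,
\]
move it to $A$. If $B$ becomes empty, add these $n$ inequalities. Each edge is counted once at its earlier end and $i+1$ times at its later end, so the bound follows.

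Otherwise, take an $(i,i)$-coloring of $G[A]$. Each $v\in B$ has either $d_A(v)=1$ and $d_B(v)\leq i$, or $d_A(v)=0$ and $d_B(v)\leq 2i+1$. Color the vertices of the first kind so that their edges to $A$ are not conflicts. Then color those of the second kind so as to minimize the total number of conflicts. None of them lies on more than $i$ conflicts, since switching it would lower the total. This is an $(i,i)$-coloring of $G$, a contradiction.
\end{proof}

\section{The lower bound for $(0,j)$-colorings}\label{sec:0j}

\begin{prop}
If $i=0$ and $j\geq1$, then $|E|\geq n+j$.
\end{prop}

\begin{proof}
Suppose $|E|\leq n+j-1$. Among the maps in which no poor vertex lies on a conflict (the all-rich map is one), choose one with the fewest conflicts. Some rich vertex $v$ lies on more than $j$ conflicts. For each component $C$ of $G-v$, let $d_C\geq1$ be the number of edges from $v$ to $C$. Then
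\[
\sum_C\bigl(d_C+|E(C)|-|V(C)|\bigr)=|E|-(n-1)\leq j.
\]
So for some $C$, more than $d_C+|E(C)|-|V(C)|$ of these $d_C$ edges are conflicts. It follows that $C$ is a tree and all $d_C$ edges are conflicts. They join rich vertices, so they are even.

Recolor the tree $C$ so that it contains no conflict and some neighbor of $v$ in $C$ is poor. An even edge from $v$ to a poor vertex is not a conflict. Hence poor vertices still lie on no conflicts, and the number of conflicts has dropped, a contradiction.
\end{proof}

\section{Sharing the edges}\label{sec:share}

Take $a$ and $b$ from Theorem~\ref{main}, and fix an integer $t$ with $1\leq t\leq b/2$.

\begin{defn}
A \emph{sharing} $s$ assigns to each edge $e=uv$ two nonnegative integer \emph{shares} with $s(e,u)+s(e,v)=b$. The \emph{load} $\ell(v)$ is the sum of the shares of $v$, and the \emph{excess} of $v$ is $\max\{0,\ell(v)-a\}$. A vertex with positive excess is \emph{overloaded}.

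If $s(e,u)<t$, then $e$ is an \emph{arc} with tail $u$ and head $v$. If both shares are at least $t$, then $e$ is \emph{soft}.
\end{defn}

Choose $s$ with the least total excess and, subject to this, with the largest value of
\[
Q=\sum_{e=uv}\bigl(\min\{s(e,u),t\}+\min\{s(e,v),t\}\bigr).
\]
We say that $v$ \emph{passes a unit} along $e=uv$ if we lower $s(e,v)$ by $1$ and raise $s(e,u)$ by $1$. The head of an arc has share at least $b-t+1>t$. So the effect on $Q$ is as follows.
\begin{enumerate}
\item[(Q1)] If the head of an arc passes a unit along it, then $Q$ rises by $1$.
\item[(Q2)] If $v$ passes a unit along a soft edge $e$, then $Q$ drops by $1$ when $s(e,v)=t$, and is unchanged otherwise.
\end{enumerate}

\begin{lemma}\label{share}
The sharing $s$ has the following properties.
\begin{enumerate}
\item[(a)] The arcs form no directed cycle.
\item[(b)] No arc enters an overloaded vertex.
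\item[(c)] There is a set $S\subsetneq V$ such that every edge with exactly one end in $S$ has share $0$ at that end, and the total excess outside $S$ is at most $\max\{0,-\rho(G)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing a unit from head to tail along every arc of a directed cycle keeps all loads and raises $Q$. Passing a unit from an overloaded head to the tail does not raise the total excess and raises $Q$. This proves (a) and (b).

Let $W$ consist of the overloaded vertices and all vertices reachable from them by paths in which each edge has a positive share at its first end. Every load in $W$ is at least $a$, since otherwise passing a unit along such a path would lower the total excess. If $W\neq V$, take $S=W$; there is no excess outside it. If $W=V$, the total excess is $b|E|-an=-\rho(G)$, and we take $S=\emptyset$.
\end{proof}

Fix such a set $S$ and put $U=V\setminus S$. Every edge between $S$ and $U$ is an arc with its head in $U$. We will color $G[S]$ by criticality and keep these arcs free of conflicts. The simplest way of doing so suffices for Parts~2 and~3.

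\begin{lemma}\label{greedy}
Let $F$ be a set of arcs with heads in $U$ that contains all edges between $S$ and $U$. Suppose that each $v\in U$ satisfies one of the following:
\begin{enumerate}
\item[(a)] exactly one arc of $F$ enters $v$, and $v$ lies on at most $i$ edges outside $F$;
\item[(b)] no arc of $F$ enters $v$, and $v$ lies on at most $j$ edges outside $F$.
\end{enumerate}
Then $G$ has an $(i,j)$-coloring.
\end{lemma}

\begin{proof}
Take an $(i,j)$-coloring of $G[S]$. By Lemma~\ref{share}(a), we can go through $U$ in an order that puts tails before heads. Color a vertex of type (a) so that its entering arc of $F$ is not a conflict, and make a vertex of type (b) rich. Then no edge of $F$ is a conflict.
\end{proof}

\section{The lower bound for $i\geq1$ and $j\geq 2i+1$}\label{sec:large}

\begin{prop}
If $i\geq1$ and $j\geq 2i+1$, then $\rho(G)\leq 2i-j$.
\end{prop}

\begin{proof}
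Here $a=2i+1$ and $b=i+1$. Take $t=1$ and suppose $-\rho(G)\leq j-2i-1$. By Lemma~\ref{share}(c), every load in $U$ is at most $j$, so every vertex of $U$ lies on at most $j$ soft edges. The head of an arc has share $i+1$ on it and, by Lemma~\ref{share}(b), load at most $2i+1$. So it has no second entering arc and lies on at most $i$ soft edges. Lemma~\ref{greedy}, applied to all arcs with heads in $U$, gives a contradiction.
\end{proof}

\section{The lower bound for $i\geq1$ and $i+2\leq j\leq 2i$}\label{sec:mid}

\begin{prop}
If $i\geq 1$ and $i+2\leq j\leq 2i$, then $\rho(G)\leq -2$.
\end{prop}

\begin{proof}
Here $a=2j$ and $b=j+1$. Take $t=2$ and suppose $-\rho(G)\leq1$. Then $U$ has at most one overloaded vertex, and its load is $2j+1$.

The head of an arc has share at least $j$ on it and load at most $2j$. Call $u\in U$ a \emph{link} if at least two arcs enter it. Then exactly two arcs enter $u$, its share on each is $j$, and all its other shares are $0$. The tails of these arcs have share $1$ on them, so they lie in $U$ and are not links.

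Form a graph $J$ on $U$, with loops allowed, by joining these two tails for every link. Orient $J$ so that indegree and outdegree differ by at most $1$ at each vertex. (Join a new vertex to all vertices of odd degree and follow Euler tours.) After reversing all edges if necessary, the overloaded vertex of $U$, if there is one, has indegree at most its outdegree. For each link, \emph{release} one entering arc, namely one whose tail is the head of the corresponding edge of $J$. Let $F$ consist of the unreleased arcs with heads in $U$.

We check the conditions of Lemma~\ref{greedy}. A link is entered by one arc of $F$ and lies on one edge outside $F$. Let $v\in U$ be any other vertex, with $k$ soft edges and degree $d$ in $J$. Its shares on its soft edges and on its arcs to links total at least $2k+d$. It lies on at most $k+\lceil d/2\rceil$ edges outside $F$, and on at most $k+\lfloor d/2\rfloor$ if it is overloaded.
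\begin{itemize}
\item If an arc enters $v$, then $2k+d\leq j$, so $k+\lceil d/2\rceil\leq\lceil j/2\rceil\leq i$.
\item If no arc enters $v$ and $\ell(v)\leq 2j$, then $k+\lceil d/2\rceil\leq j$.
\item If $\ell(v)=2j+1$, then no arc enters $v$ and $k+\lfloor d/2\rfloor\leq j$.
\end{itemize}
So $G$ has an $(i,j)$-coloring, a contradiction.
\end{proof}

\section{The lower bound for $i\geq1$ and $j=i+1$}\label{sec:plus}

\begin{prop}\label{plus}
If $i\geq1$ and $j=i+1$, then $\rho(G)\leq-1$.
\end{prop}

Here $a=2(i+1)^2-1$ and $b=(i+1)^2+i$. Take $t=i+1$ and suppose $\rho(G)\geq0$. Then every load in $U$ is at most $a$.

Call a vertex of $U$ \emph{bound} if an arc enters it, and \emph{free} otherwise. The head of an arc has share at least $(i+1)^2$ on it, so its other shares total less than $(i+1)^2$. Hence
\begin{equation}\label{bound}
\text{a bound vertex has exactly one entering arc and at most $i$ soft edges.}
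\end{equation}
Bound vertices can therefore be colored as in Lemma~\ref{greedy}. A free vertex may have more than $i+1$ soft edges, so it must choose its color with its neighbors in view. We first find a suitable order for these choices.

\subsection{Ordering the vertices}

Call a soft edge $e=uv$ a \emph{pointer} from $u$ to $v$ if $u$ is bound, $v$ is free and $s(e,v)\leq 2i$. Then $s(e,u)\geq i^2+i+1$. Since $(i+1)^2+2(i^2+i+1)>a$, at most one pointer leaves any vertex. Let $D$ be the digraph on $U$ formed by the pointers and the arcs inside $U$.

\begin{lemma}\label{alt}
Every directed cycle of $D$ alternates between arcs and pointers, and each of its arcs has share $i$ at its tail.
\end{lemma}

\begin{proof}
A pointer starts at a bound vertex, and only arcs of $D$ enter bound vertices. So each pointer of the cycle is preceded by an arc. Pass a unit from head to tail along every edge of the cycle. No load changes, so $Q$ cannot rise. By (Q1) and (Q2), the cycle has equally many arcs and pointers, and each pointer has share $i+1$ at its head. In particular, the cycle alternates.

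The head of an arc of the cycle thus has share $b-(i+1)$ on the next pointer. Its share on the arc is then at most $a-b+(i+1)=(i+1)^2$, which leaves exactly $i$ for the tail.
\end{proof}

Take a maximal family of edge-disjoint directed cycles in $D$, and \emph{drop} the pointers on these cycles. The remaining digraph $D'$ is acyclic. Indeed, every directed cycle of $D$ has an edge in common with a member of the family. If this edge is an arc, then by Lemma~\ref{alt} both cycles continue with the unique pointer leaving its head, and that pointer was dropped.

Let $v$ be free. A soft edge $e$ at $v$ is \emph{expensive at $v$} if $s(e,v)\geq 2i+1$ or $e$ is a dropped pointer. Otherwise it is \emph{cheap at $v$}.

\begin{lemma}\label{budget}
If a free vertex $v$ has $x$ cheap and $y$ expensive edges, then $x+2y\leq 2i+2$.
\end{lemma}

\begin{proof}
Each dropped pointer into $v$ is followed on its cycle by an arc, and the shares of $v$ on these two edges total at least $(i+1)+i$. Different pointers are followed by different arcs. Therefore
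\[
(i+\tfrac12)(x+2y)\leq(i+1)x+(2i+1)y\leq\ell(v)\leq a<(i+\tfrac12)(2i+3).\qedhere
\]
\end{proof}

\subsection{Coloring the vertices}

\begin{proof}[Proof of Proposition~\ref{plus}]
Take an $(i,i+1)$-coloring of $G[S]$ and make all of $U$ rich. Give each vertex of $U$ one turn, in an order that puts the tail of every edge of $D'$ before its head. At any moment, call a soft edge at a free vertex $v$ \emph{dangerous for $v$} if it is a conflict, or if it is expensive at $v$ and its other end has not yet had its turn. In its turn, a vertex $v$ acts as follows.
\begin{itemize}
\item If $v$ is bound, it takes the color for which its entering arc is not a conflict.
\item If $v$ is free, it stays rich when at most $i+1$ edges are dangerous for it, and becomes poor otherwise.
\end{itemize}
At the end, no arc with its head in $U$ is a conflict. So the vertices of $S$ gain no conflicts, and by~\eqref{bound} each bound vertex lies on at most $i$.

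Let $v$ be free. At its turn, each cheap edge is dangerous for exactly one of the two colors of $v$, and each expensive edge for at most two. By Lemma~\ref{budget}, if at least $i+2$ edges are dangerous when $v$ is rich, then at most $i$ are dangerous when $v$ is poor. It remains to show that a soft edge $e=vu$ that is not dangerous for $v$ just after its turn never becomes a conflict.

This is clear if $u$ has already had its turn, so suppose $u$ comes later. Then $e$ is cheap at $v$. If $u$ were bound, $e$ would be a pointer of $D'$ and $u$ would precede $v$. So $u$ is free. Its shares on edges other than $e$ total at most
\[
a-(b-2i)=i^2+3i<(i+1)(i+2),
\]
so $u$ has at most $i+1$ soft edges besides $e$. When the turn of $u$ comes, $e$ is not a conflict and $v$ has had its turn, so $e$ is not dangerous for $u$. Hence $u$ stays rich, and $e$ never becomes a conflict.

We have found an $(i,i+1)$-coloring of $G$, a contradiction.
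\end{proof}

\section{Constructions}\label{sec:con}

A \emph{flag} at $v$ is a new vertex joined to $v$ by one even and one odd edge. In every map exactly one of these edges is a conflict. Adding a flag lowers the potential by $2b-a>0$.

For each part of Theorem~\ref{main} we give arbitrarily large critical graphs of potential $-c$. In Parts 1--4, criticality comes from the following lemma.

\begin{lemma}\label{crit}
Let $G$ be obtained from a tree $T$ by adding flags. Suppose that $G$ is not $(i,j)$-colorable, that $\rho(G)=-c$, and that for each $e\in E(T)$ both components of $G-e$ have potential less than $b$. Then $G$ is $(i,j)$-critical.
\end{lemma}

\begin{proof}
Let $H$ be a critical subgraph of $G$. It is connected and has an edge, so it meets $T$ in a subtree. By the lower bounds, $\rho(H)\leq -c$. We can enlarge $H$ to $G$ by steps of two kinds. The first adds or completes a flag at a vertex of $H\cap T$. The second adds an edge $e\in E(T)$ with exactly one end in $H$, together with the component of $G-e$ beyond it. Each step strictly lowers the potential. Since $\rho(G)=-c\geq\rho(H)$, we have $H=G$.
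\end{proof}

\subsection{Examples for $i\geq0$ and $j\geq 2i+1$}\label{ex:large}

This family covers Parts~1 and~2, since the first row of the table is the case $i=0$ of the second. Take a path $v_0\dots v_m$ with $m\geq1$, whose last edge is even and whose other edges are odd. Add $i+1$ flags at $v_0$, $i$ flags at each inner vertex, and $j$ flags at $v_m$.

In an $(i,j)$-coloring, the flags force $v_0$ and $v_m$ to be rich. If $v_{k-1}$ is rich and $k<m$, then $v_k$ is rich too, as otherwise it lies on $i+1$ conflicts. So $v_{m-1}v_m$ is a conflict, and $v_m$ lies on $j+1$ conflicts. Thus there is no $(i,j)$-coloring.

Together with its flags, $v_0$ has potential $b-1$, each inner vertex has potential $b$, and $v_m$ has potential $2i+1-j<b$. Deleting any path edge therefore leaves components of potentials $b-1$ and $2i+1-j$, and the whole graph has potential $2i-j$. Lemma~\ref{crit} applies. For $i=0$ the order is $m+j+2$, which takes every value from $j+3$ on.

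\subsection{Examples for $i+2\leq j\leq 2i$}

Take a path $v_0\dots v_{2m}$ with $m\geq1$, whose edges are alternately even and odd. Add $j$ flags at each end and $j-1$ flags at each of $v_2,v_4,\dots,v_{2m-2}$.

Since $j-1>i$, an $(i,j)$-coloring makes all $m+1$ vertices $v_{2k}$ rich. Each $v_{2k-1}$ then lies on exactly one conflict. So the vertices $v_{2k}$ together lie on
\[
2j+(m-1)(j-1)+m=(m+1)j+1
\]
conflicts, which is too many.

With their flags, the ends have potential $0$ and the other vertices $v_{2k}$ have potential $2$. Each $v_{2k-1}$ with its two edges contributes $a-2b=-2$. So deleting any path edge leaves components of potentials $0$ and $b-2$, and the whole graph has potential $-2$. Lemma~\ref{crit} applies.

\subsection{Examples for $i\geq1$ and $j=i+1$}

A \emph{weak flag} at $v$ is a path $vyx$ of two odd edges, where $y$ and $x$ are new, together with $j$ flags at $x$. In an $(i,j)$-coloring, $x$ is rich and $xy$ is not a conflict. So $y$ is rich, and $vy$ is a conflict whenever $v$ is poor.

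Use the construction of Section~\ref{ex:large}, with weak flags in place of the flags at $v_0,\dots,v_{m-1}$. The same argument shows that there is no $(i,j)$-coloring.

A vertex with $j$ flags has potential $a-(i+1)(2i+1)=i$. So adding a weak flag changes the potential by $i+a-2b=-(i+1)$. With their attachments, $v_0$ has potential $b-(i+1)$, each inner vertex has potential $b$, and $v_m$ has potential $i$. The whole graph thus has potential $-1$. Deleting any edge outside the flags leaves components of potentials $i$ and $b-(i+1)$. Lemma~\ref{crit} applies.

\subsection{Examples for $j=i\geq1$}

Let $G$ be a cycle $v_1\dots v_{2m}$ with $m\geq2$ and exactly one even edge, with $i$ flags added at each $v_{2k}$. In every map some edge of the cycle is a conflict, and its end of even index lies on at least $i+1$ conflicts. So $G$ is not $(i,i)$-colorable.

With its flags, each $v_{2k}$ has potential $2$, and each $v_{2k-1}$ with its two edges contributes $-2$. Hence $\rho(G)=0$. Let $H$ be a critical subgraph of $G$, so that $H$ is connected and $\rho(H)\leq0$. If $H$ misses an edge of the cycle, then it meets the cycle in a path. Such a path has potential at least $2$ even with all its flags, because an end of odd index contributes $a-b>0$. So $H$ contains the cycle. Adding or completing a flag lowers the potential, so $H=G$.

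This completes the proof of Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{BKP} A. Bernshteyn, A. Kostochka and S. Pron, On DP-coloring of graphs and multigraphs, \emph{Siberian Math. J.} 58 (2017), 28--36.

\bibitem{BK} O. V. Borodin and A. V. Kostochka, Defective 2-colorings of sparse graphs, \emph{J. Combin. Theory Ser. B} 104 (2014), 72--80.

\bibitem{BKY} O. V. Borodin, A. Kostochka and M. Yancey, On 1-improper 2-coloring of sparse graphs, \emph{Discrete Math.} 313 (2013), 2638--2649.

\bibitem{DP} Z. Dvo\v r\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{GKKLP} A. Grzesik, L. Kopfov\'a, G. Kucheriya, B. Li and M. Prorok, Proof of the mad conjecture and its coloring applications, arXiv:2610.04645.

\bibitem{Ha} S. L. Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.

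\bibitem{HS} F. Havet and J.-S. Sereni, Improper choosability of graphs and maximum average degree, \emph{J. Graph Theory} 52 (2006), 181--199.

\bibitem{HW} K. Hendrey and D. R. Wood, Defective and clustered choosability of sparse graphs, \emph{Combin. Probab. Comput.} 28 (2019), 791--810.

\bibitem{JKMSX} Y. Jing, A. Kostochka, F. Ma, P. Sittitrai and J. Xu, Defective DP-colorings of sparse multigraphs, arXiv:1912.03421.

\bibitem{JKMX} Y. Jing, A. Kostochka, F. Ma and J. Xu, Defective DP-colorings of sparse simple graphs, arXiv:2006.10244.

\bibitem{KX} A. Kostochka and J. Xu, Sparse critical graphs for defective DP-colorings, arXiv:2306.14295.

\bibitem{Lo} L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} 1 (1966), 237--238.

\bibitem{NS} W. Nadara and M. Smulewicz, Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph, \emph{Electron. J. Combin.} 29 (2022).

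\bibitem{Wood} D. R. Wood, Defective and clustered graph colouring, \emph{Electron. J. Combin.}, Dynamic Survey DS23 (2018).

\end{thebibliography}

\end{document}
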